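\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\Ds}{\mathsf D^*}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\title[A square-root bound for Davenport constants]
{A square-root bound for Davenport constants with growing binary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that $\D(H\oplus C_2^r)=\Ds(H\oplus C_2^r)+O_H(\sqrt r)$
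for every finite abelian group $H$. When $|H|$ has $t\ge2$ odd prime
divisors, the best previous bound on the correction was $O(r/\log r)$,
for cyclic $H$ of odd order. The main step is an equidistribution
theorem: every binary linear code of length $L$ has a subcode of
codimension $O(\sqrt L)$ whose weights modulo a fixed odd integer are
nearly uniform on a subgroup. This codimension is optimal up to a
constant factor. We also raise the lower bound on the correction to
order $(\log r)^t/(\log\log r)^{t-1}$. For $t=1$, we show that Liu's
asymptotic formula holds precisely when the two-primary part is
elementary, and we confine the logarithmic coefficient for $C_{24}$
to $[2.8397,12]$. The upper bound combines repeated differencing with
a counting argument in binary matroids.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
A sequence over a finite abelian group $G$ is zero-sum-free if none of
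its nonempty subsequences has sum zero. The Davenport constant $\D(G)$
is one more than the greatest length of such a sequence. When $G$ has
invariant factors $n_1\mid\cdots\mid n_s$, repeating a generator of the
$i$th factor $n_i-1$ times shows that
\[
 \D(G)\ge\Ds(G):=1+\sum_{i=1}^s(n_i-1),
\]
and Olson~\cite{Olson} proved that $p$-groups attain this bound.
Our subject is the correction
\[
 E_H(r)=\D(H\oplus C_2^r)-\Ds(H\oplus C_2^r)
\]
for an arbitrary fixed finite abelian group $H$. We write $t(H)$ for
the number of odd primes dividing $|H|$, and $\log$ for the binary
logarithm.

\subsection{A power saving for every fixed group}
Liu~\cite[Theorem~1.1]{Liu} proved that
\begin{equation}\label{eq:Liu}
 E_P(r)=(\D(P)-1)\log r+O_P(1)
\end{equation}
for every nontrivial abelian $p$-group $P$ of odd order. The same paper
shows that $E_H(r)=O_H(\log r)$ exactly when $t(H)\le1$. For
$t=t(H)\ge2$ it gives a lower bound of order $(\log r/\log\log r)^t$
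and, if $H$ is cyclic of odd order, the upper bound $O_H(r/\log r)$
\cite[Theorem~1.4 and Corollary~9.8]{Liu}. We improve both bounds and
remove every restriction on $H$ from the upper one.

\begin{theorem}[Arbitrary fixed groups]\label{thm:main}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:main-uniform}
 \D(H\oplus C_2^r)\le r+C|H|^{5/2}\sqrt r+C|H|^5
\end{equation}
for every finite abelian group $H$ and every $r\ge1$. In particular,
\begin{equation}\label{eq:main}
 \D(H\oplus C_2^r)=\Ds(H\oplus C_2^r)+O_H(\sqrt r).
\end{equation}
If $t=t(H)\ge2$, there is $c_H>0$ such that, for all large $r$,
\begin{equation}\label{eq:main-lower}
 E_H(r)\ge c_H\frac{(\log r)^t}{(\log\log r)^{t-1}}.
\end{equation}
\end{theorem}

The theorem does not determine the order of $E_H(r)$ when $t\ge2$.
Section~\ref{sec:questions} describes what is needed to narrow the
remaining gap.

\subsection{Equidistribution on subcodes}
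Given labels $h_1,\ldots,h_L\in H$, we call
\[
 \sigma(x)=\sum_{i=1}^Lx_ih_i\qquad(x\in\F_2^L)
\]
a \emph{weighted $H$-sum}, reading each $x_i$ as the integer $0$ or $1$.
The Hamming weight modulo $M$ is the basic example.

\begin{theorem}[Equidistribution]\label{thm:equi}
Let $A$ be an abelian group of odd order, let $0<\varepsilon\le1/2$,
and let $\sigma$ be a weighted $A$-sum on a linear code $V\le\F_2^L$.
There are a subcode $U\le V$ of codimension
$O_A(\sqrt{L\log(1/\varepsilon)})$ and a subgroup $A'\le A$ such that
$\sigma(U)\subseteq A'$ and
\[
 \left|\Pr_{x\in U}[\sigma(x)=a]-\frac1{|A'|}\right|\le\varepsilon
 \qquad(a\in A').
\]
For every nontrivial $A$ and every fixed $\varepsilon<1/|A|$, the
order $\sqrt L$ is best possible.
\end{theorem}

The argument tolerates an additional two-primary condition. It
therefore gives the following bound, from which
\eqref{eq:main-uniform} is deduced.

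\begin{theorem}[Weighted fibers]\label{thm:fiber}
There is an absolute constant $C_1$ with the following property.
If $H$ is a finite abelian group and $L\ge1$, every nonempty fiber of
a weighted $H$-sum on an affine code in $\F_2^L$ has density at least
$2^{-C_1|H|^{5/2}\sqrt L}$ in that code.
\end{theorem}

\subsection{Higher two-primary exponents}
Let $\underline\lambda(H)$ and $\overline\lambda(H)$ be the lower and
upper limits of $E_H(r)/\log r$, and let $H_2$ be the binary entropy
function. Our last theorem identifies the two-groups that can be added
to $P$ without changing the right side of \eqref{eq:Liu}.

\begin{theorem}[Two-primary dependence]\label{thm:coefficients}
Let $P$ be a nontrivial abelian $p$-group of odd order and put
$b=\D(P)-1$. Let $Q=C_{2^{a_1}}\oplus\cdots\oplus C_{2^{a_s}}$ with
$a_1\ge\cdots\ge a_s\ge1$, and put $a_j=1$ for $j>s$. Then
\begin{equation}\label{eq:coefficient-lower}
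 E_{Q\oplus P}(r)\ge\sum_{j=1}^b\frac{\log r}{H_2(2^{-a_j})}-O_{Q,P}(1).
\end{equation}
Consequently $E_{Q\oplus P}(r)\sim b\log r$ if and only if $2Q=0$.
Moreover $\overline\lambda(C_8\oplus P)\le6b$. In particular,
\[
 2.8397\ldots=1+\frac1{H_2(1/8)}
 \le\underline\lambda(C_{24})\le\overline\lambda(C_{24})\le12.
\]
\end{theorem}

The bounds in~\cite{Liu} are $\underline\lambda(C_{24})\ge2$ and
$2.4933\ldots\le\overline\lambda(C_{24})\le32$.

\subsection{Connections with earlier work}
The passage from sequences to codes is taken from Liu~\cite{Liu}. The
coding problem was studied by Brakensiek, Gopi, and
Guruswami~\cite{BGG}. They showed that a polynomial on $\{\pm1\}^d$
that vanishes modulo an odd integer $M$ at exactly one point has
$\Omega_M(d\log d)$ monomials. Their proof uses the bound of Bhowmick,
Dvir, and Lovett~\cite{BDL} for matching vector families, and hence the
polynomial Freiman--Ruzsa theorem, since proved in~\cite{GGMT}.
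This is the source of the estimate $O(r/\log r)$.
Theorem~\ref{thm:fiber} replaces $d\log d$ by $d^2$, without using that
theorem. It also shows that random sampling solves linear systems over
$\F_2$ in $n$ variables, subject to one congruence modulo $M$ on the
weight, in time $\exp(O_M(\sqrt n))$. The bound for general $M$
in~\cite{BGG} is $\exp(O_M(n/\log n))$.

Saraogi~\cite{Saraogi}, and independently Aggarwal and Obremski
(see~\cite{Saraogi}), recently bounded matching vector families in
dimension $n$, for a fixed modulus, by $\exp(O(\sqrt{n\log n}))$ when
the inner products take only three values. The families arising here
may use every residue, so that result does not apply.
Tomar~\cite{Tomar} proves exponential lower bounds for the associated
depth-two circuits when they compute a counting function to a coprime
modulus, which is a different problem from isolating a point.
On the zero-sum side, Gao, Geroldinger, Wang, and Zeng~\cite{GGWZ} show
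that $\D(C_n^r)-\Ds(C_n^r)$ grows linearly in $r$ whenever $n$ is not a
prime power. Thus the correction need not be sublinear if the odd part
grows with $r$.

Several ingredients of our proof have precedents. Repeated differencing
is a standard way to bound correlations between different
moduli~\cite{Bourgain,VW}. Reducing Fourier support by linear
restrictions is familiar for real-valued Boolean functions, where the
square-root scale also appears~\cite{TWXZ,MS}. The random enlargement
in Lemma~\ref{lem:linked} is modeled on proofs of the spread
lemma~\cite{ALWZ,FKNP,MNSZ}. Our contribution is to combine these into
an exponential sum estimate, Theorem~\ref{thm:bias}, for an arbitrary
set of frequencies.

The lower bound \eqref{eq:main-lower} composes the polynomial of
Barrington, Beigel, and Rudich~\cite{BBR} with simplex blocks, and
matches the size of Grolmusz's set systems~\cite{Grolmusz}.
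For \eqref{eq:coefficient-lower} we use Liu's block construction with a
vanishing polynomial of the kind found in~\cite{FW,AW}.

\subsection{Organization}
Section~\ref{sec:preliminaries} collects facts about codes, frequencies,
and matroids. Section~\ref{sec:stable} studies sets of frequencies that
no linear restriction shrinks quickly, and Section~\ref{sec:bias} bounds
exponential sums over them. Section~\ref{sec:upper} proves
Theorems~\ref{thm:equi} and~\ref{thm:fiber} and the square-root bound.
Section~\ref{sec:lower} proves \eqref{eq:main-lower} and
Theorem~\ref{thm:coefficients}. Section~\ref{sec:questions} discusses
what remains open.

\section{Binary codes, frequencies, and matroids}\label{sec:preliminaries}
Every finite abelian group will be written as $H=Q\oplus A$, with $Q$ a
two-group and $A$ of odd order. For large $r$, each further copy of
$C_2$ adds one invariant factor equal to two, so
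$\Ds(H\oplus C_2^r)=r+O_H(1)$. Lemmas~\ref{lem:code}--\ref{lem:primary}
are essentially contained in~\cite{Liu}; we include their short proofs.

\subsection{Fourier expansions}
Let $V$ be a finite vector space over $\F_2$. For $u\in V^*$ put
$\chi_u(x)=(-1)^{u(x)}$. A group $A$ of odd order is a
$\Z[1/2]$-module, so every $g:V\to A$ has a unique expansion
$g=\sum_u\widehat g(u)\chi_u$ with coefficients in $A$. Its set of
\emph{frequencies} is
\[
 \Gamma(g)=\{u\in V^*\setminus\{0\}:\widehat g(u)\ne0\}.
\]
Since $x_i=(1-(-1)^{x_i})/2$, a weighted $A$-sum on a linear code of
length $L$ has at most $L$ frequencies.

For $\Gamma\subseteq V^*\setminus\{0\}$ and a subspace $W\le V^*$, let
$\Gamma/W$ be the set of nonzero cosets of $W$ that meet $\Gamma$.
The dual of $W^\perp\le V$ is $V^*/W$, and
\begin{equation}\label{eq:restriction}
 \Gamma(g|_{W^\perp})\subseteq\Gamma(g)/W.
\end{equation}

\subsection{The code correspondence}
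\begin{lemma}\label{lem:code}
A zero-sum-free sequence of length $L$ over $H\oplus C_2^r$ yields a
linear code $V\le\F_2^L$ of dimension at least $L-r$ and a weighted
$H$-sum whose only zero on $V$ is the origin.
\end{lemma}
\begin{proof}
Write the terms as $(h_i,v_i)$. Take $V=\{x:\sum_ix_iv_i=0\}$ and the
labels $h_i$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $q_1,\ldots,q_d\in Q$, and let $f:\F_2^d\to A$ satisfy $f(0)=0$ and
$|\Gamma(f)|\le r$. Suppose that $(\sum_ix_iq_i,f(x))\ne0$ for every
$x\ne0$. Then $\D(Q\oplus A\oplus C_2^r)>r+d$.
\end{lemma}
\begin{proof}
Using $\chi_u(x)=1-2u(x)$ and padding with zeros, write
$f(x)=\sum_{j=1}^ru_j(x)c_j$ with linear forms $u_j$ and $c_j\in A$.
Let $e_i$ denote standard basis vectors, and take the terms
\[
 \bigl(q_i,0,(u_1(e_i),\ldots,u_r(e_i))\bigr)\quad(i\le d),
 \qquad (0,c_j,e_j)\quad(j\le r).
\]
A selection $(x,z)\in\F_2^d\times\F_2^r$ with zero binary sum has
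$z_j=u_j(x)$ for all $j$. Its other components are
$(\sum_ix_iq_i,f(x))$. If these vanish too, then $x=0$ and $z=0$.
\end{proof}

\begin{lemma}[Primary labels]\label{lem:primary}
Let $\sigma$ be a weighted $R$-sum on a linear code $V\le\F_2^L$ of
dimension $d$, where $R$ is an abelian $p$-group. Put $b=\D(R)-1$.
\begin{enumerate}
\item If $p=2$, then $\sigma$ has at least $2^{d-b}$ zeros on $V$.
\item If $p$ is odd and $\sigma$ has only one zero on $V$, then
$2^d\le\sum_{j\le b}\binom Lj$.
\end{enumerate}
\end{lemma}
\begin{proof}
The indicator of $\sigma(x)=0$ is the coefficient of $[0]$ in
$\prod_i(1+x_i([h_i]-1))\in\F_p[R]$. By~\cite{Olson}, the $(b+1)$st
power of the augmentation ideal is zero. The indicator is therefore a
polynomial of degree at most $b$ in the $x_i$, with value one at the
origin. For $p=2$, apply the minimum distance of the Reed--Muller code.
For odd $p$, the indicator is a combination of at most
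$\sum_{j\le b}\binom Lj$ characters of $V$, whereas a point mass
involves all $2^d$ of them.
\end{proof}

\subsection{Unions of independent sets}
For an integer $\mu\ge1$, call a set $B\subseteq V^*$
\emph{$\mu$-thin} if it is a union of $\mu$ linearly independent sets,
some of which may be empty. Such a set has at most $\mu\dim W$ elements
in any subspace $W$. We use the matroid union theorem of Edmonds and
Nash-Williams~\cite[Section~11.3]{Oxley} in the following form:
the largest $\mu$-thin subset of any $B\subseteq V^*$ has size
\begin{equation}\label{eq:union}
 |B|-\max_{W\le V^*}\bigl(|B\cap W|-\mu\dim W\bigr).
\end{equation}

\section{Stable sets of frequencies}\label{sec:stable}
Throughout this section, $\Gamma\subseteq V^*\setminus\{0\}$ is a
nonempty set of size $S$.

\begin{definition}
The set $\Gamma$ is \emph{$\rho$-stable} if
$|\Gamma|-|\Gamma/W|\le\rho\dim W$ for every $W\le V^*$.
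An element $u\in\Gamma$ is \emph{merged} by $W$ if $u+v\in W$ for some
$v\in\Gamma\setminus\{u\}$. A linearly independent set
$I\subseteq\Gamma$ is \emph{linked} if every $u\in I$ is merged by the
span $\langle I\setminus\{u\}\rangle$.
\end{definition}

Taking $W=\langle u\rangle$ shows that a $\rho$-stable set has
$\rho\ge1$. The difference $|\Gamma|-|\Gamma/W|$ equals
$|\Gamma\cap W|$ plus a contribution $c-1$ from each nonzero coset that
contains $c\ge2$ elements of $\Gamma$. Hence stability implies
\begin{equation}\label{eq:merged}
 |\Gamma\cap W|\le\rho\dim W,\qquad
 |\{u\in\Gamma:u\text{ is merged by }W\}|\le2\rho\dim W.
\end{equation}

\subsection{Counting linked sets}
\begin{lemma}[Few linked sets]\label{lem:linked}
If $\Gamma$ is $\rho$-stable and $i\ge1$, the number $N_i$ of linked
sets of size $i$ satisfies
\[
 N_i\le\bigl(128\sqrt{\rho S/i}\,\bigr)^i.
\]
\end{lemma}
\begin{proof}
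If $i>S/(8\rho)$, this follows from $N_i\le(eS/i)^i$. Otherwise put
$n=\lfloor\sqrt{iS/(8\rho)}\rfloor$. Then
\[
 i\le n\le S/2,\qquad n\ge\tfrac12\sqrt{iS/(8\rho)}.
\]
For $R\subseteq\Gamma$, let $R^\sharp$ be the set of $u\in R$ that are
merged by $\langle R\setminus\{u\}\rangle$. Every linked subset of $R$
lies in $R^\sharp$.

Fix a linked set $I$ of size $i$. Enlarge it to a set $R$ of size $n$
by adding $n-i$ distinct random elements of $\Gamma\setminus I$.
Given the other $n-1$ members of $R$, an added element is uniform among
$S-n+1\ge S/2$ candidates. By \eqref{eq:merged}, at most $2\rho n$ of
these are merged by the span of the other members. Thus
\[
 \E|R^\sharp\setminus I|\le4\rho n^2/S\le i/2.
\]
By Markov's inequality, at least half of the $n$-element supersets of
$I$ satisfy $|R^\sharp|\le2i$. Any set $R$ with $|R^\sharp|\le2i$
contains at most $4^i$ linked sets. Counting pairs $(I,R)$ gives
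\[
 \frac12N_i\binom{S-i}{n-i}\le4^i\binom Sn.
\]
Therefore
\[
 N_i\le2\cdot4^i\binom Si\Big/\binom ni
 \le2(4eS/n)^i\le2\bigl(62\sqrt{\rho S/i}\,\bigr)^i.\qedhere
\]
\end{proof}

\subsection{Halving and thinning}
A random vector $y\in V$ selects about half of a thin set.
Lemma~\ref{lem:halving} quantifies this by the usual H\"older argument
(compare~\cite{Janson}). Lemma~\ref{lem:thinning} then shows that the
selected half can be made thinner at little cost, unless it contains
many linked sets.

\begin{lemma}\label{lem:halving}
Let $B$ be $\mu$-thin and put $B_y=\{u\in B:u(y)=1\}$. For uniform
$y\in V$ and $\varepsilon>0$,
\[
 \Pr\bigl[|B_y|<(\tfrac12-\varepsilon)|B|\bigr]
 \le\exp(-2\varepsilon^2|B|/\mu).
\]
\end{lemma}
\begin{proof}
Partition $B$ into linearly independent sets $I_1,\ldots,I_\mu$.
Each $X_l=\sum_{u\in I_l}\chi_u(y)$ is a sum of independent uniform
signs, and $X=\sum_lX_l=|B|-2|B_y|$. For $\xi>0$, H\"older's inequality
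gives
\[
 \E e^{\xi X}\le\prod_l\bigl(\E e^{\xi\mu X_l}\bigr)^{1/\mu}
 =(\cosh\xi\mu)^{|B|/\mu}\le e^{\xi^2\mu|B|/2}.
\]
Apply Markov's inequality to the event $X>2\varepsilon|B|$, with
$\xi=2\varepsilon/\mu$.
\end{proof}

\begin{lemma}\label{lem:thinning}
Let $B\subseteq\Gamma$ be $3\mu$-thin, and let $z>0$. Either $B$ has a
$\mu$-thin subset of size at least $|B|-z$, or $B$ contains at least
$\mu^i$ linked sets of size $i$ for some $i>z/(3\mu)$.
\end{lemma}
\begin{proof}
Suppose the first alternative fails, so that the maximum in
\eqref{eq:union} exceeds $z$. Choose a maximizing subspace $W$ of least
dimension $i$. Then $3\mu i\ge|B\cap W|>z$. By minimality, every proper
subspace $W'$ of $W$ satisfies
\begin{equation}\label{eq:surplus}
 |B\cap(W\setminus W')|>\mu(i-\dim W').
\end{equation}
Choosing vectors one at a time, we obtain at least $\mu^ii!$ ordered
bases of $W$ from $B$, and hence at least $\mu^i$ unordered ones.

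Let $I$ be such a basis, let $u\in I$, and put
$W'=\langle I\setminus\{u\}\rangle$. By \eqref{eq:surplus}, the coset
$W\setminus W'=u+W'$ contains at least two elements of $B$.
Thus $u$ is merged by $W'$, and $I$ is linked.
\end{proof}

\section{An exponential sum estimate}\label{sec:bias}
Write $e_M(a)=e^{2\pi ia/M}$. For $\Psi:V\to\mathbb C$ and $y\in V$, put
$\Delta_y\Psi(x)=\Psi(x)\overline{\Psi(x+y)}$.

\begin{theorem}[Stable frequencies force cancellation]\label{thm:bias}
Let $M\ge3$ be odd and let $k\ge1$. Suppose $g:V\to\Z/M\Z$ has a
nonempty $\rho$-stable set of frequencies $\Gamma$. Let
$\Theta:V\to\mathbb C$ have modulus one and satisfy
$\Delta_{y_1}\cdots\Delta_{y_k}\Theta=1$ for all $y_1,\ldots,y_k\in V$.
Then
\[
 \bigl|\E_{x\in V}\Theta(x)e_M(g(x))\bigr|
 \le3\exp\left(-\frac{|\Gamma|}{2^{2k+67}M^2\rho^2}\right).
\]
\end{theorem}

Each differencing step squares the average and discards about half of
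the frequencies. After about $\log\rho$ steps, many of the survivors
are linearly independent of all the others, which forces cancellation.
The averages involved are exponentially small, so every exceptional
event must be exponentially unlikely. Section~\ref{sec:stable} provides
bounds of this strength.

\begin{proof}
Put $S=|\Gamma|$, and let $m$ be the least integer with
$2^m\ge2^{k+26}\rho$. Then $m\ge k$ and
$\sqrt{\rho2^{-m}}\le2^{-13}$. Set
\[
 N=2^{-m}S,\qquad \zeta=\exp\bigl(-2^{-13}M^{-2}2^{-m}N\bigr).
\]
Since $2^m<2^{k+27}\rho$, it suffices to bound the average by $3\zeta$.

Choose $y_1,\ldots,y_m\in V$ independently and uniformly. For
$0\le j\le m$, define
\[
 T_j=\{u\in\Gamma:u(y_1)=\cdots=u(y_j)=1\},\qquad
 \Phi_j=\bigl|\E_x\Delta_{y_1}\cdots\Delta_{y_j}(\Theta\,e_M(g))(x)\bigr|.
\]
Thus $\Phi_0$ is the quantity to be bounded. A linearly independent
subset of $\Gamma$ of size $i$ lies in $T_j$ with probability
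$2^{-ji}$. By Lemma~\ref{lem:linked},
\begin{equation}\label{eq:expected-linked}
 \E\,|\{\text{linked sets of size $i$ in }T_j\}|
 \le\bigl(128\cdot2^{-j}\sqrt{\rho S/i}\,\bigr)^i.
\end{equation}

Put $\varepsilon_s=2^{-6}(7/8)^s$ and
\[
 \theta_j=1-4\sum_{s=m-j+1}^m\varepsilon_s,
 \qquad\text{so that}\qquad \tfrac12<\theta_j\le1.
\]
Let $\mathcal G_j$ be the event that, for every $l\le j$, the set $T_l$
has a $3^{m-l}$-thin subset of size at least $\theta_l2^{-l}S$.
It depends only on $y_1,\ldots,y_j$. Since $\rho\le3^m$, equations
\eqref{eq:union} and \eqref{eq:merged} show that $\Gamma$ is
$3^m$-thin. Hence $\mathcal G_0$ always holds.

\smallskip
\emph{Step 1: thin subsets persist.} We claim that
\begin{equation}\label{eq:persist}
 \Pr[\mathcal G_j\setminus\mathcal G_{j+1}]\le3\zeta^{2^{j+1}}
 \qquad(0\le j<m).
\end{equation}
Write $s=m-j$, $\varepsilon=\varepsilon_s$, and $n=2^{-j}S=2^sN$.
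Note that $\zeta^{2^{j+1}}\ge\exp(-2^{-12}2^{-s}N)$.
On $\mathcal G_j$, choose a $3^s$-thin set $B\subseteq T_j$ with
$|B|\ge\theta_jn\ge n/2$, depending only on $y_1,\ldots,y_j$.
By Lemma~\ref{lem:halving}, the set $B'=B\cap T_{j+1}$ satisfies
\begin{equation}\label{eq:half}
 |B'|\ge(\theta_j/2-\varepsilon)n,
\end{equation}
except with conditional probability at most
\[
 \exp(-\varepsilon^2n/3^s)=\exp\bigl(-2^{-12}(49/96)^sN\bigr)
 \le\zeta^{2^{j+1}}.
\]
Apply Lemma~\ref{lem:thinning} to $B'$ with $\mu=3^{s-1}$ and
$z=\varepsilon n$. If \eqref{eq:half} and the first alternative hold,
then $T_{j+1}$ has a $3^{s-1}$-thin subset of size at least
$(\theta_j/2-2\varepsilon)n=\theta_{j+1}n/2$, so $\mathcal G_{j+1}$
holds.

In the second alternative, $T_{j+1}$ contains at least $3^{(s-1)i}$
linked sets of size $i$ for some
\[
 i>i_0:=\varepsilon n/3^s=2^{-6}(7/12)^sN.
\]
For a given $i>i_0$, Markov's inequality and
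\eqref{eq:expected-linked} bound the unconditional probability of this
by $\gamma^i$, where
\[
 \gamma=\frac{128\sqrt{\rho S/i_0}}{2^{j+1}3^{s-1}}
 =1536\sqrt{\rho2^{-m}}\,(16/21)^{s/2}<\frac14.
\]
As $i_0\ge2^{-6}2^{-s}N$, the sum over $i>i_0$ is at most
$2e^{-i_0}\le2\zeta^{2^{j+1}}$. This proves \eqref{eq:persist}.

\smallskip
\emph{Step 2: the last derivative.} We claim that
\begin{equation}\label{eq:last}
 \E[\ind_{\mathcal G_m}\Phi_m]\le3\zeta^{2^m}.
\end{equation}
Let $T^\circ$ be the union of the minimal linearly dependent subsets of
$T_m$, and put $J=T_m\setminus T^\circ$. No element of $J$ lies in the
span of the other elements of $T_m$. Hence $J$ is linearly independent
modulo $\langle T^\circ\rangle$, and
$\dim\langle T_m\rangle=\dim\langle T^\circ\rangle+|J|$.

Any basis $I\subseteq T^\circ$ of $\langle T^\circ\rangle$ is linked.
Indeed, each $u\in I$ is a sum of other elements of $T^\circ$.
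One of these, say $v$, lies outside $\langle I\setminus\{u\}\rangle$,
and then $u+v\in\langle I\setminus\{u\}\rangle$.

On $\mathcal G_m$ we have $\dim\langle T_m\rangle\ge N/2$. If also
$|J|<N/4$, then $T_m$ contains a linked set of size greater than $N/4$.
By \eqref{eq:expected-linked}, this has probability at most
\[
 \sum_{i>N/4}\bigl(256\sqrt{\rho2^{-m}}\,\bigr)^i
 \le2e^{-N/4}\le2\zeta^{2^m}.
\]

Suppose instead that $|J|\ge N/4$. The difference
$\chi_u(x)-\chi_u(x+y)$ is $2\chi_u(x)$ if $u(y)=1$, and zero
otherwise. Since $m\ge k$, differencing removes $\Theta$, and
\[
 \Phi_m=\Bigl|\E_xe_M\Bigl(\sum_{u\in T_m}2^m\widehat g(u)\chi_u(x)\Bigr)\Bigr|.
\]
The signs $\chi_u(x)$, $u\in J$, are independent and uniform, and they
are independent of the signs indexed by $T^\circ$. As $M$ is odd, each
coefficient $2^m\widehat g(u)$ is nonzero, and
$|\cos(2\pi a/M)|\le\cos(\pi/M)$ for every nonzero residue $a$. Thus
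\[
 \Phi_m\le\cos(\pi/M)^{N/4}\le e^{-N/M^2}\le\zeta^{2^m}.
\]
Together with $\Phi_m\le1$, this proves \eqref{eq:last}.

\smallskip
\emph{Step 3: descent.} Put $\beta_j=\E[\ind_{\mathcal G_j}\Phi_j]$.
The identity $|\E_x\Psi(x)|^2=\E_y\E_x\Delta_y\Psi(x)$ gives
$\Phi_j^2\le\E_{y_{j+1}}\Phi_{j+1}$. By Cauchy--Schwarz and
\eqref{eq:persist},
\[
 \beta_j^2\le\E[\ind_{\mathcal G_j}\Phi_j^2]
 \le\E[\ind_{\mathcal G_j}\Phi_{j+1}]
 \le\beta_{j+1}+3\zeta^{2^{j+1}}.
\]
Starting from \eqref{eq:last} and using $\sqrt6<3$, downward induction
gives $\beta_j\le3\zeta^{2^j}$ for every $j$. In particular
$\Phi_0=\beta_0\le3\zeta$.
\end{proof}

\section{Equidistribution and the square-root bound}\label{sec:upper}
\subsection{Passing to a stable subcode}
A single extremal choice makes the frequencies of all characters stable
at once.

\begin{proposition}\label{prop:regular}
Let $H=Q\oplus A$ and $0<\varepsilon\le1/2$. Let
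$\sigma=(\sigma_Q,\sigma_A)$ be a weighted $H$-sum on a linear code
$V\le\F_2^L$. There is a subcode $U\le V$ of codimension
\[
 O\bigl(|H|^2\sqrt{L\log(1/\varepsilon)}\bigr),
\]
with an absolute implied constant, that has the following property.
For each character $\psi$ of $A$, either $\psi\circ\sigma_A=1$ on $U$, or
\begin{equation}\label{eq:regular}
 \bigl|\E_{x\in U}\varphi(\sigma_Q(x))\psi(\sigma_A(x))\bigr|\le\varepsilon
 \quad\text{for every character $\varphi$ of $Q$.}
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $A\ne0$. Let $M$ and $2^a$ be the exponents of $A$
and $Q$, and put
\[
 k=a+1,\qquad c=2^{-2k-67}M^{-2},\qquad K=2\sqrt{\ln(3/\varepsilon)/c}.
\]
Then $K=O(|H|\sqrt{\log(1/\varepsilon)})$. For each $\psi$, write
$\psi\circ\sigma_A=e_M(g_\psi)$, where $g_\psi$ is a weighted
$\Z/M\Z$-sum. Choose a subcode $U\le V$ maximizing
\begin{equation}\label{eq:potential}
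 \dim U-K\sum_\psi\sqrt{|\Gamma(g_\psi|_U)|}.
\end{equation}
Comparison with $V$ shows that $U$ has codimension at most
$K|A|\sqrt L$.

Fix $\psi$, and put $\Gamma=\Gamma(g_\psi|_U)$ and $S=|\Gamma|$.
If $S=0$, then $g_\psi$ is constant on $U$, and hence zero there.
Otherwise take any $W\le U^*$ and compare $U$ with $W^\perp\le U$.
By \eqref{eq:restriction}, no term of the sum in \eqref{eq:potential}
increases under this restriction. Maximality therefore gives
\[
 \dim W\ge K\bigl(\sqrt S-\sqrt{|\Gamma/W|}\bigr)
 \ge\frac{K}{2\sqrt S}\bigl(S-|\Gamma/W|\bigr).
\]
Thus $\Gamma$ is $\rho$-stable with $\rho=2\sqrt S/K$.

Any $k$-fold additive difference of the integer-valued function
$x_i=(1-(-1)^{x_i})/2$ is divisible by $2^{k-1}=2^a$. Hence
$\Theta=\varphi\circ\sigma_Q$ satisfies the hypothesis of
Theorem~\ref{thm:bias}. That theorem bounds the average in
\eqref{eq:regular} by $3\exp(-cS/\rho^2)=3\exp(-cK^2/4)=\varepsilon$.
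\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Apply Proposition~\ref{prop:regular} with $Q=0$, and let $A'$ be the
subgroup generated by $\sigma(U)$. For $a\in A'$,
\[
 \Pr_{x\in U}[\sigma(x)=a]
 =\frac1{|A|}\sum_\psi\overline{\psi(a)}\,\E_{x\in U}\psi(\sigma(x)).
\]
The characters trivial on $A'$ contribute $1/|A'|$, and the others
contribute at most $\varepsilon$ in absolute value.
Example~\ref{ex:cut} proves optimality.
\end{proof}

\begin{example}[Cut codes]\label{ex:cut}
Let $h\in A$ have prime order $p$, and let $n$ be a multiple of $p$.
Take the code $V=\{(z_i+z_j)_{i<j}:z\in\F_2^n\}$, of length
$L=\binom n2$ and dimension $n-1$, and give every coordinate the label
$h$. If $z$ has weight $w$, the weighted sum is $w(n-w)h=-w^2h$.

Suppose $U$ satisfies the conclusion of Theorem~\ref{thm:equi} with
$\varepsilon<1/|A|$. Then $\sigma(U)=A'$ is a subgroup. It is a proper
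subset of $\langle h\rangle$, so it is zero. On the preimage
$\widetilde U\le\F_2^n$ of $U$ we thus have $\sum_i(-1)^{z_i}=0$ in
$\F_p$. By independence of characters, each linear form on
$\widetilde U$ occurs a multiple of $p$ times among the $n$
coordinates. Hence $\dim\widetilde U\le n/p$, and $U$ has codimension
at least $2n/3\ge\frac23\sqrt{2L}$.
\end{example}

\subsection{Fibers and Davenport constants}
\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
For a point $x^0$ of the fiber, $\sigma(x^0+x)-\sigma(x^0)$ is the
weighted sum of $x$ with labels $(-1)^{x^0_i}h_i$. It therefore suffices
to treat the zero fiber on a linear code. Put $b=\D(Q)-1$, and take $U$
from Proposition~\ref{prop:regular} with $\varepsilon=2^{-b-1}/|A|$.
We have
\[
 \Pr_{x\in U}[\sigma(x)=0]
 =\frac1{|A|}\sum_\psi
 \E_{x\in U}\bigl[\ind_{\{\sigma_Q(x)=0\}}\psi(\sigma_A(x))\bigr].
\]
If $\psi\circ\sigma_A=1$ on $U$, as happens for the trivial character,
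the expectation is at least $2^{-b}$ by Lemma~\ref{lem:primary}(1).
Otherwise it has absolute value at most $\varepsilon$, because the
indicator is the average of the functions $\varphi\circ\sigma_Q$.
The probability is thus at least $2^{-b}/|A|-\varepsilon=\varepsilon$.
Finally $\log(1/\varepsilon)\le2|H|$, so $U$ has codimension
$O(|H|^{5/2}\sqrt L)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main-uniform} and \eqref{eq:main}]
Let $L$ be the length of a zero-sum-free sequence over $H\oplus C_2^r$,
and put $\kappa=C_1|H|^{5/2}$. Lemma~\ref{lem:code} gives a nonempty
fiber of density at most $2^{r-L}$. By Theorem~\ref{thm:fiber},
$L-r\le\kappa\sqrt L$. Hence $\sqrt L\le\sqrt r+\kappa$ and
$L\le r+\kappa\sqrt r+\kappa^2$. This proves \eqref{eq:main-uniform}.
Since $\Ds(H\oplus C_2^r)=r+O_H(1)$, it also proves \eqref{eq:main}.
\end{proof}

\section{Lower bounds and logarithmic coefficients}\label{sec:lower}
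If $F:\F_2^d\to\Z[1/2]$, its rational Fourier coefficients lie in
$\Z[1/2]$. For $h\in A$, the frequencies of $x\mapsto F(x)h$ therefore
lie in the rational Fourier support of $F$. Both constructions below
use this observation.

\subsection{More than one odd prime}
\begin{proof}[Proof of \eqref{eq:main-lower}]
Let $p_1,\ldots,p_t$ be the odd primes dividing $|H|$, and choose
$h_i\in H$ of order $p_i$. For large $r$, put
\[
 B=\floor{\frac{\log r}{(t+2)\log\log r}},\qquad
 \ell=\lceil\log B\rceil,\qquad n=\prod_{i=1}^tm_i-1,
\]
where $m_i$ is the largest power of $p_i$ not exceeding $B$.
For $x\in(\F_2^\ell)^n$, let $w(x)$ be the number of nonzero blocks,
and define
\[
 f(x)=\sum_{i=1}^t\left(1-\binom{w(x)-1}{m_i-1}\right)h_i.
\]
By Lucas's theorem, $\binom{w-1}{m_i-1}$ is congruent modulo $p_i$ to
one if $m_i\mid w$, and to zero otherwise. This includes $w=0$, since
$m_i$ is odd. As $0\le w(x)<\prod_im_i$, the only zero of $f$ is the
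origin.

The function $w$ is a sum of functions of single blocks, and each
binomial coefficient has degree less than $B$ in $w$. Every frequency
of $f$ is thus supported on at most $B$ blocks. Hence
\[
 |\Gamma(f)|\le(1+n2^\ell)^B\le(2B^{t+1})^B\le r.
\]
Lemma~\ref{lem:realize}, with all $q_i=0$, gives
$\D(H\oplus C_2^r)>r+n\ell$. Since $m_i>B/p_i$, we have
$n\ell\gg_HB^t\log B$, which proves \eqref{eq:main-lower}.
\end{proof}

\subsection{An entropy bound at every rank}
\begin{proof}[Proof of \eqref{eq:coefficient-lower}]
Moving $b$ copies of $C_2$ from $C_2^r$ into $Q$ affects only the error
term, so we may assume that $s\ge b$. Let $h_1,\ldots,h_b$ be a
zero-sum-free sequence in $P$. For $j\le b$ and large $r$, put
\[
 n_j=\floor{\frac{\log(r/b)}{H_2(2^{-a_j})}},\qquad
 k_j=\floor{2^{-a_j}n_j},\qquad
 \Pi_j(w)=(-1)^{k_j}\binom{2^{-a_j}w-1}{k_j}.
\]
Then $\Pi_j(0)=1$, and $\Pi_j$ vanishes at every positive multiple of
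$2^{a_j}$ up to $n_j$. Its values at integers lie in $\Z[1/2]$, because
a binomial polynomial maps the $\ell$-adic integers into themselves for
every prime $\ell$. For
$x=(x^{(1)},\ldots,x^{(b)})\in\bigoplus_j\F_2^{n_j}$, define
\[
 f(x)=\sum_{j=1}^b\bigl(1-\Pi_j(\wt x^{(j)})\bigr)h_j.
\]
The frequencies of the $j$th summand lie in block $j$ and have weight
at most $k_j$. There are at most $2^{n_jH_2(2^{-a_j})}\le r/b$ of them,
so $|\Gamma(f)|\le r$.

Label each coordinate of block $j$ by a fixed generator of the $j$th
cyclic factor of $Q$. If the $Q$-sum of $x$ vanishes, then
$2^{a_j}\mid\wt x^{(j)}$ for all $j$. In that case $f(x)$ is the sum of
the $h_j$ over the nonzero blocks, which is nonzero unless $x=0$.
Lemma~\ref{lem:realize} gives
$\D(Q\oplus P\oplus C_2^r)>r+\sum_jn_j$.
\end{proof}

\subsection{An upper bound for exponent eight}
The next proof extends the mod-four extraction of
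\cite[Lemma~9.11]{Liu} to two sums at once.

\begin{proposition}\label{prop:eight}
Let $P$ and $b$ be as in Theorem~\ref{thm:coefficients}. If a weighted
$(C_8\oplus P)$-sum has only one zero on a linear code $V\le\F_2^L$ of
dimension $d$, then
\[
 d\le7+3\log\sum_{j\le2b}\binom Lj.
\]
\end{proposition}
\begin{proof}
Write the sum as $(q,f)$, where $q(x)=\sum_iq_ix_i\in\Z/8\Z$.
If some $v\in V$ has $q(v)=4$ and $f(v)=0$, fix such a $v$; otherwise
put $v=0$. Let $V_0$ be a complement of $\langle v\rangle$ in $V$, and
put $q'(x)=\sum_iq_iv_ix_i$. We use the identity
\begin{equation}\label{eq:polar}
 q(x+y)=q(x)+q(y)-2\sum_iq_ix_iy_i
\end{equation}
and its analogue for $q'$.

Let $U\le V_0$ be a maximal subcode on which $q$ and $q'$ vanish modulo
four, and put $e=\dim U$. Consider the $x\in V_0$ satisfying
\[
 q(x)\equiv q'(x)\equiv0\pmod4,\qquad
 \sum_iq_ix_iy_i\equiv\sum_iq_iv_ix_iy_i\equiv0\pmod2\quad(y\in U).
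\]
It suffices to impose the last two conditions on a basis of $U$.
The solutions are thus the zeros of a weighted
$(C_4^2\oplus C_2^{2e})$-sum, and Lemma~\ref{lem:primary}(1) gives at
least $2^{d-7-2e}$ of them. By \eqref{eq:polar} and maximality, they
all lie in $U$. Hence $d\le7+3e$.

Since $f(v)=0$, the map $x\mapsto(f(x),f(x+v))$ is a weighted
$(P\oplus P)$-sum. Suppose it vanishes at a nonzero $x\in U$.
Then $q(x)\ne0$, so $q(x)=4$, and consequently $v\ne0$.
Now \eqref{eq:polar} gives $q(x+v)=4+4-2q'(x)=0$. Thus $x+v$ is a
nonzero zero of $(q,f)$, a contradiction. Lemma~\ref{lem:primary}(2)
therefore applies on $U$, with $\D(P\oplus P)-1=2b$, and gives
$2^e\le\sum_{j\le2b}\binom Lj$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
We have proved \eqref{eq:coefficient-lower}. Its coefficient exceeds
$b$ when $a_1\ge2$. If instead $2Q=0$, absorb $Q$ into $C_2^r$ and
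apply \eqref{eq:Liu}. For $Q=C_8$, a zero-sum-free sequence has length
$L=O_P(r)$ by Theorem~\ref{thm:main}. Lemma~\ref{lem:code} and
Proposition~\ref{prop:eight} then give $L\le r+6b\log r+O_P(1)$.
The bounds for $C_{24}$ are the case $P=C_3$, $b=2$.
\end{proof}

\section{Limitations and further questions}\label{sec:questions}
The natural conjecture is that $E_H(r)=(\log r)^{t(H)+o(1)}$ whenever
$t(H)\ge1$. We have neither proved nor disproved this for any $H$ with
$t(H)\ge2$. Example~\ref{ex:cut} shows that equidistribution alone
cannot give an upper bound of smaller order than $\sqrt r$. That
example involves only one prime, so further progress should come from
using the interaction between different primes.

Both sides of the gap are tied to older problems. A polynomial of
degree $\Delta$ on $\{0,1\}^n$ that vanishes modulo $15$ only at the
origin has at most $(n+1)^\Delta$ frequencies. By
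Lemma~\ref{lem:realize}, any polylogarithmic upper bound on
$E_{C_{15}}(r)$ would force $\Delta\ge n^{\Omega(1)}$, whereas the best
bound we know of is the logarithmic one of Tardos and
Barrington~\cite{TB}. In the other direction, a weighted $C_M$-sum with
a unique zero on a code of length $L$ and dimension $d$ gives, for odd
$M$, a matching vector family of size $2^d$ in $(\Z/M\Z)^{L+1}$;
see~\cite{BGG}. Improving the order in \eqref{eq:main-lower} for such a
cyclic group would therefore improve on the construction
in~\cite{Grolmusz}.

For $t(H)=1$, Theorem~\ref{thm:coefficients} shows that
$\underline\lambda(Q\oplus P)>\D(P)-1$ whenever $2Q\ne0$. The value of
the coefficient in this case, and Liu's question whether the limit
exists, remain open.

\end{document}
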